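\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\bd}{{\bm{d}}}
\newcommand{\bp}{{\bm{p}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Lbar}{\overline{L(\bd)}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Rg}{Rg}
\DeclareMathOperator{\Sums}{Sum}

\title{Limit Probabilities of First Order Properties for Degree Sequences without Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
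\maketitle

\begin{abstract}
Larrauri and Perarnau showed that, for random graphs with given degrees of finite variance, the closure of the set of first order limit probabilities is a finite union of intervals, and they determined when it is $[0,1]$. We assume only that the degree distribution tends to a law $D$ and that the average degree tends to some $\mu\le\infty$. We prove that the closure is a finite union of intervals for all such degree sequences if and only if $\mu<2\EE[D]-\lmax$. Here $\lmax$ is the probability of the largest value of $D$, or $0$ if $D$ is unbounded. Outside this range Cantor sets occur, and for $\mu\ge 2\EE[D]$ so does the set of partial sums of every probability vector. We also characterize the pairs $(D,\mu)$ that force the closure to be $[0,1]$. They include all pairs where $D$ has infinite variance and $\mu<2\EE[D]$.
\end{abstract}

\section{Introduction}\label{sec:intro}

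A sequence of random graphs obeys the \emph{convergence law} if the probability of each first order ({\sc FO}) sentence about adjacency has a limit. For the binomial random graph with edge probability $1/2$ every limit is $0$ or $1$ \cite{Fagin,GKLT}. For edge probability $c/n$ the limits still exist \cite{Lynch92}, but they take infinitely many values, and one can ask what set they form. Heinig, M\"uller, Noy and Taraz \cite{HMNT} studied this question for addable minor-closed classes, Larrauri, M\"uller and Noy \cite{LMN} for sparse binomial random graphs, and Larrauri and Perarnau \cite{LP} for given degrees of finite variance. In each case the closure of the set is a finite union of intervals. This paper determines how far that phenomenon extends for graphs with given degrees.

Let $\bd=(\bd_n)_{n\in\NN}$, where $\bd_n=(d_v)_{v\in[n]}$ is \emph{feasible}, that is, the degree sequence of some simple graph on $[n]$. Let $\GG_n$ be a uniformly random such graph, $D_n$ the degree of a uniformly random vertex, and $\Delta_n$ the maximum degree. We make a single assumption.

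\begin{assumption}\label{as:main}
There are a probability distribution $D$ on $\NN_0$ and $\mu\in[0,\infty]$ such that $D_n\to D$ in distribution and $\EE[D_n]\to\mu$. We call $(D,\mu)$ the \emph{profile} of $\bd$.
\end{assumption}

Write $\lambda_k=\Pr(D=k)$ and $\rho=\EE[D]$. By Fatou's lemma $\rho\le\mu$. If $0<\rho<\infty$, let $\nu(D)=\EE[D(D-1)]/\rho\in[0,\infty]$. Put $\lmax=\lambda_K$ if the support of $D$ has a largest element $K$, and $\lmax=0$ otherwise.

Assumption~\ref{as:main} does not imply the convergence law, so we define
\[
L(\bd)=\{x : x \text{ is a subsequential limit of } \Pr(\GG_n\models\varphi) \text{ for some {\sc FO} sentence }\varphi\}.
\]
Under the convergence law this is the usual set of limit probabilities. Let
\[
Q(x)=\exp\Big(-\sum_{k\ge3}\frac{x^k}{2k}\Big),
\]
which equals $\sqrt{1-x}\,e^{x/2+x^2/4}$ on $[0,1)$ and vanishes for $x\geq 1$. Let $\nu_0\approx0.9368$ be the solution of $Q(\nu_0)=1/2$.

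The main theorem of \cite{LP} assumes in addition that $\mu=\rho$, that $\EE[D_n^2]\to\EE[D^2]<\infty$, and that all degrees lie in the support of $D$. It concludes that the closure $\Lbar$ is a finite union of closed intervals, and that it equals $[0,1]$ exactly when $\nu(D)\ge\nu_0$.\footnote{This is the form proved in \cite{LP}. In the statement of Theorem~1.3 there, the two inequalities on the probability of being acyclic are interchanged.} Our first result gives the exact range of validity of the first conclusion. For a summable non-negative sequence $\bp$, let $\Sums(\bp)=\{\sum_{k\in I}p_k : I \text{ a set of indices}\}$ be its \emph{set of partial sums}.

\begin{theorem}\label{thm:shape}
Let $D$ be a distribution on $\NN_0$ and let $\rho\le\mu\le\infty$.
\begin{enumerate}
\item[(1)] If $\mu<2\rho-\lmax$, there is $\delta=\delta(D,\mu)>0$ such that, for every $\bd$ with profile $(D,\mu)$, the set $\Lbar$ is a finite union of closed intervals of length at least $\delta$.
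\item[(2)] If $\mu\ge2\rho-\lmax$, there is $\bd$ with profile $(D,\mu)$ that obeys the convergence law and for which $\Lbar$ is a Cantor set.
\item[(3)] If $\mu\ge2\rho$, then for every probability vector $\bp=(p_k)_{k\ge1}$ there is $\bd$ with profile $(D,\mu)$ that obeys the convergence law and has $\Lbar=\Sums(\bp)$.
\end{enumerate}
\end{theorem}

Under a convergence law $\Lbar$ always has the form $\Sums(\bp)$ (Section~\ref{sec:sums}). Thus part~(3) lists all possible closures. They include finite sets and the Cantorvals of \cite{GN}.

For the second conclusion of \cite{LP} we need a new parameter. Given a finite, possibly empty, list $a_1,\dots,a_N$ of positive numbers, define a sequence $m=(m_k)_{k\ge0}$ by
\begin{equation}\label{eq:m}
e^z\prod_{j=1}^N(1+a_jz)=\sum_{k\ge0}f_kz^k,\qquad m_0=0,\qquad m_k=\frac{f_{k-1}}{f_k}\quad(k\ge1).
\end{equation}
Informally, $m_k$ is the mean number of edges that a vertex of degree $k$ keeps when $N$ hubs with weights $a_j$ are deleted. Let $\MM$ be the closure of the set of these sequences under pointwise convergence. We call its elements \emph{thinning sequences}. For $\rho\le\mu<2\rho$ set
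\begin{equation}\label{eq:nustar}
\nu_*(D,\mu)=\frac1{2\rho-\mu}\,\min\Big\{\sum_{k\ge1}\lambda_km_km_{k-1} : m\in\MM,\ \sum_{k\ge1}\lambda_km_k=2\rho-\mu\Big\}.
\end{equation}
We will see that $\nu_*(D,\rho)=\nu(D)$, and that $\nu_*(D,\mu)=\infty$ if $\EE[D^2]=\infty$.

\begin{theorem}\label{thm:threshold}
Let $\rho\le\mu<2\rho$.
\begin{enumerate}
\item[(1)] $\Lbar=[0,1]$ for every $\bd$ with profile $(D,\mu)$ if and only if $\nu_*(D,\mu)\ge\nu_0$.
\item[(2)] $\Lbar=[0,1]$ for every $\bd$ with profile $(D,\mu)$ and $\Delta_n=o(n)$ if and only if $(2-\mu/\rho)\,\nu(D)\ge\nu_0$.
\end{enumerate}
In both parts, when the inequality fails there is a counterexample that obeys the convergence law.
\end{theorem}

By Theorem~\ref{thm:shape}(3), no profile with $\mu\ge2\rho$ forces $\Lbar=[0,1]$, so every profile is accounted for.

A mild condition on the largest degrees allows any finite $\mu$, and gives density without passing to subsequences. As in \cite{GO}, let $J_n$ be the sum of the $\Delta_n$ largest degrees.

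\begin{theorem}\label{thm:true}
Let $\bd$ have profile $(D,\mu)$ with $\mu<\infty$ and $\Pr(D\ge2)>0$, and suppose that $J_n=o(n)$. Then $\Lbar$ is a finite union of closed intervals. If $\EE[D(D-1)]\ge\nu_0\mu$, then the limits of those sentences whose probabilities converge are already dense in $[0,1]$.
\end{theorem}

We close the introduction with some comments on these statements.

\begin{remark}[Infinite variance]
Suppose that $\mu=\rho<\infty$. Then $D_n$ is uniformly integrable, so any $o(n)$ vertices have total degree $o(n)$. This gives first $\Delta_n=o(n)$ and then $J_n=o(n)$. So Theorem~\ref{thm:true} applies whenever the mean converges to $\EE[D]<\infty$ and $\Pr(D\ge2)>0$. In particular the theorem of \cite{LP} remains true when $\EE[D^2]=\infty$ is allowed. For power laws with exponent in $(2,3]$ and $\mu=\rho$ the closure is $[0,1]$, with no cutoff on the degrees.
\end{remark}

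\begin{remark}[Two examples]\label{rem:examples}
If $D$ is Poisson with mean $c>0$, then $\nu_*(D,\mu)=2c-\mu$. The closure is therefore always $[0,1]$ for $c\le\mu\le2c-\nu_0$, always a finite union of intervals for $\mu<2c$, and arbitrary for $\mu\ge2c$. Since this $D$ has full support, the counterexamples violate only the moment conditions of \cite{LP}.

If $D=3$ almost surely, the closure is always $[0,1]$ exactly when $\mu\le6-2/(2-\nu_0)\approx4.119$. Among sequences with $\Delta_n=o(n)$ the bound becomes $6-3\nu_0/2\approx4.595$, so the two thresholds in Theorem~\ref{thm:threshold} differ. Cantor sets first appear at $\mu=5$. The values of $\nu_*$ are computed in Appendix~\ref{app}.
\end{remark}

\begin{remark}[Probability of being acyclic]
In \cite{LP} there is a gap exactly when $\GG_n$ is acyclic with limit probability greater than $1/2$. This criterion needs the second moment condition, even if $\mu=\rho$. The examples with a gap that we build for Theorem~\ref{thm:threshold} contain a triangle with probability tending to $1$.
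\end{remark}

\section{Preliminaries}

\subsection{Notation}

We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''. Degree sequences need only be constructed for large $n$. For $K\in\NN\cup\{\infty\}$ and $m\in\MM$, let
\[
\rho_K=\sum_{1\le k\le K}k\lambda_k,\qquad \alpha_K(m)=\sum_{1\le k\le K}\lambda_km_k,\qquad \beta_K(m)=\sum_{1\le k\le K}\lambda_km_km_{k-1}.
\]

\subsection{Logic}

Two graphs coloured from a fixed finite palette are \emph{$q$-equivalent} if they satisfy the same sentences of quantifier rank at most $q$. There are finitely many equivalence classes. We use the following standard consequence of the Ehrenfeucht--Fra\"\i ss\'e theorem \cite{EF}.

\begin{lemma}\label{lem:EF}
Let $U$ be a fixed finite set of vertices of $G$, and colour each vertex of $G-U$ by its set of neighbours in $U$. The $q$-equivalence class of $G$ is determined by $G[U]$ and by the numbers, truncated at $q$, of coloured components of $G-U$ in each $q$-equivalence class.
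\end{lemma}

Indeed, Duplicator copies moves in $U$. She answers a move in an unused component inside an unused equivalent component, and follows a winning strategy within each matched pair.

\begin{lemma}\label{lem:diag}
For $t\in\NN$, let $\bd^t$ have profile $(D^t,\mu_t)$ with $\mu_t<\infty$ and obey the convergence law, with limits $p_t(\varphi)$. Suppose that $D^t\to D$ and $\mu_t\to\mu$. Then some $\bd$ with profile $(D,\mu)$ obeys the convergence law, and its limit probabilities are the limits of $p_t(\varphi)$ along one subsequence of values of $t$. If $\limsup_n\Delta_n(\bd^t)/n\to0$ as $t\to\infty$, we can also ensure that $\Delta_n=o(n)$.
\end{lemma}

\begin{proof}
Enumerate the sentences and pass to a subsequence on which every $p_t(\varphi)$ converges. Choose $n_1<n_2<\cdots$ so that the following holds for $\bd^t_n$ whenever $n\ge n_t$. The probabilities of the first $t$ sentences, the degree distribution (in total variation) and the average degree are within $1/t$ of their limits, and $\Delta_n/n$ exceeds its upper limit by at most $1/t$. Put $\bd_n=\bd_n^t$ for $n_t\le n<n_{t+1}$.
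\end{proof}

\subsection{Graphs of Bounded Degree}

\begin{theorem}[Bender and Canfield \cite{BC}; Bollob\'as \cite{Bol}]\label{thm:BC}
Fix $K$. Consider sequences $(r_v)$ with entries in $\{0,\dots,K\}$ and even sum $M\to\infty$, and let $V=\sum_vr_v(r_v-1)/M$.
\begin{enumerate}
\item[(1)] The number of simple graphs with degrees $(r_v)$ is
\[
\big(e^{-V/2-V^2/4}+o(1)\big)\frac{(M-1)!!}{\prod_vr_v!}.
\]
\item[(2)] Fix $j$ and let $V$ be bounded away from $0$. In a uniformly random such graph, the joint law of the numbers of cycles of lengths $k=3,\dots,j$ is at total variation distance $o(1)$ from that of independent Poisson variables with means $V^k/(2k)$.
\end{enumerate}
\end{theorem}

The error terms are uniform in $(r_v)$, because the statements hold along every sequence.

\begin{theorem}\label{thm:fragment}
Let $R$ be a bounded distribution on $\NN_0$ with $\EE[R]>0$ and $\nu(R)<1$. Consider uniform random graphs of order $n$ whose prescribed degrees lie in the support of $R$ and have empirical law tending to $R$.
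\begin{enumerate}
\item[(1)] The union of the components that contain a cycle converges in distribution, up to isomorphism, to a finite random graph. Its law depends only on $R$, and it is empty with probability $Q(\nu(R))$.
\item[(2)] Each finite tree with degrees in the support of $R$ a.a.s.\ occurs $\Omega(n)$ times as a component.
\end{enumerate}
\end{theorem}

Part (1) is the bounded case of \cite[Theorem 4.7, Corollaries 5.2 and 5.8]{LP}. Part (2) follows from local convergence in probability \cite[Chapter 4]{vdH}.

\subsection{Sets of Partial Sums}\label{sec:sums}

For a random variable $Y$ in a standard Borel space, let $\Rg(Y)=\{\Pr(Y\in E):E\text{ Borel}\}$. Let $\bp$ list the masses of its atoms, and let $c=1-\sum_ip_i$. An atomless measure takes all values between $0$ and its total mass, so $\Rg(Y)=[0,c]+\Sums(\bp)$. This set is compact. It is also the set of partial sums of the probability vector obtained by adding the terms $c/2,c/4,\dots$ to $\bp$.

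\begin{lemma}\label{lem:range}
Suppose that the probabilities of all sentences converge along a subsequence. Then the vector $(\mathbf 1[\GG_n\models\varphi])_\varphi$ converges in distribution along it to some $Y$, and the closure of the set of limits is $\Rg(Y)$.
\end{lemma}

\begin{proof}
An event that depends on finitely many coordinates of the vector is itself expressed by a sentence. Hence $Y$ exists, and the limits are exactly the probabilities of such events for $Y$. These events approximate every Borel set in measure, and $\Rg(Y)$ is closed.
\end{proof}

Let $T_Y(x)$ be the probability that $Y$ falls on a point of mass strictly less than $x$. We need Kakeya's criterion \cite{Kakeya} in a form that passes from a function of $Y$ to $Y$ itself.

\begin{lemma}\label{lem:kakeya}
\begin{enumerate}
\item[(1)] If $X$ is a measurable function of $Y$, then $T_Y\ge T_X$ and $\Rg(X)\subseteq\Rg(Y)$.
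\item[(2)] Suppose that $T_Y(x)\ge x$ for $0<x\le\delta$. Let $\ell\ge\delta$ be the probability that $Y$ falls on a point of mass at most $\delta$. Then $\Rg(Y)=[0,\ell]+F$ for a finite set $F$ containing $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X=g(Y)$, then $\Pr(Y=y)\le\Pr(X=g(y))$ for each $y$. This gives $T_Y\ge T_X$, and the inclusion is clear.

For (2), let $p_1\ge p_2\ge\cdots$ be the masses of the atoms of mass at most $\delta$, and $c$ the atomless mass. Then $p_i\le T_Y(p_i)\le c+\sum_{j>i}p_j$. Given a target in $[0,\ell]$, go through the $p_i$ in order and subtract each one that does not exceed the current remainder. By induction, the remainder after step $i$ lies in $[0,c+\sum_{j>i}p_j]$. The final remainder is at most $c$ and can be taken from the atomless part. Now let $F$ be the set of partial sums of the finitely many heavier atoms.
\end{proof}

\subsection{Thinning Sequences}

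For a list $a_1,\dots,a_N$ and $k\ge0$, the formula
\begin{equation}\label{eq:S}
\pi_k(S)=\frac{\prod_{j\in S}a_j}{(k-|S|)!\,f_k},\qquad S\subseteq[N],\ |S|\le k,
\end{equation}
defines a probability distribution. For $k\ge1$, the variable $r=k-|S|$ satisfies
\begin{equation}\label{eq:moments}
\EE[r]=\frac{f_{k-1}}{f_k}=m_k,\qquad \EE[r(r-1)]=\frac{f_{k-2}}{f_k}=m_km_{k-1},
\end{equation}
where $f_{-1}=0$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(1)] Let $i\in\NN_0$ and $\gamma\ge0$, let $(a_j)$ be non-negative and summable, and write $z^ie^{(1+\gamma)z}\prod_j(1+a_jz)=\sum_kf_kz^k$. The sequence given by $m_k=0$ for $k\le i$ and $m_k=f_{k-1}/f_k$ for $k>i$ lies in $\MM$.
\item[(2)] If $m\in\MM$ and $0\le\theta\le1$, then $\theta m\in\MM$.
\item[(3)] If $m\in\MM$, then $0\le m_k\le m_{k-1}+1$ for $k\ge1$, and $m_k/k$ is non-decreasing. In particular $m_k\le k$, and $\MM$ is compact.
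\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:nustar}
Let $\rho\le\mu<2\rho$. The minimum in \eqref{eq:nustar} is attained in $[0,\infty]$, and $\nu_*=\nu_*(D,\mu)$ has the following properties.
\begin{enumerate}
\item[(1)] If $\mu<2\rho-\lmax$, then $\nu_*>0$.
\item[(2)] If $\mu=\rho$, then $\nu_*=\nu(D)$. If $\EE[D^2]=\infty$, then $\nu_*=\infty$.
\item[(3)] For $0<\eta<\nu_*$ there is a finite $K$ with $2\rho_K>\mu$ such that every $m\in\MM$ with $\alpha_K(m)\ge2\rho_K-\mu$ satisfies $\beta_K(m)\ge\eta\,\alpha_K(m)$.
\end{enumerate}
\end{lemma}

\section{Outline of the proofs}

The argument of \cite{LP} identifies the whole limit theory of $\GG_n$ through its unicyclic components. We avoid this step. By Lemma~\ref{lem:kakeya} it suffices to check Kakeya's condition for one definable statistic, however the rest of the graph behaves. Our statistic counts the cycles of each length among the vertices of degree at most $K$.

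The subgraph on these vertices is uniform given its degrees, so the task is to find out how the other vertices reduce those degrees. In Section~\ref{sec:cycles} a switching gives quadratic identities for the limiting frequencies of neighbourhoods. We solve these identities and find that the reduction is always described by a thinning sequence. The cycle counts are then mixed Poisson. Section~\ref{sec:intervals} verifies Kakeya's condition uniformly over such mixtures.

The converse statements come from constructions with finitely many hubs, followed by Lemma~\ref{lem:diag}. In Section~\ref{sec:transition} the hubs realize a prescribed thinning sequence. In Section~\ref{sec:cantor} they meet every cycle through the bulk of the graph, and a small subgraph supplies all the randomness that sentences can detect.

\section{Cycle distribution}\label{sec:cycles}

In this section $\bd$ has profile $(D,\mu)$ with $\mu<\infty$, and $K\in\NN$ is fixed. A vertex is \emph{low} if its degree is at most $K$, and \emph{high} otherwise. For a low vertex $v$, let $r_v$ be its number of low neighbours. Define the bounded random variables
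\[
A_n=\frac1n\sum_{v\text{ low}}r_v,\qquad B_n=\frac1n\sum_{v\text{ low}}r_v(r_v-1).
\]

\begin{theorem}\label{thm:structure}
Let $(A,B)$ be a subsequential limit in distribution of $(A_n,B_n)$. Almost surely $A\ge2\rho_K-\mu$, and there is $m\in\MM$ with
\[
A=\alpha_K(m),\qquad B=\beta_K(m).
\]
If $\Delta_n=o(n)$, one can take $m_k=\theta k$ for some $\theta\in[0,1]$.
\end{theorem}

\begin{proof}
The low vertices have total degree $(\rho_K+o(1))n$ and the high ones $(\mu-\rho_K+o(1))n$. Hence $A\ge2\rho_K-\mu$.

\emph{Step 1: neighbourhoods as words.} Relabel the vertices so that $d_1\ge d_2\ge\cdots$. Give each vertex $v$ a list of $d_v$ half-edges, and generate $\GG_n$ from a pairing chosen uniformly among those that yield a simple graph. Each low vertex receives the letter $0$, and each high vertex $x$ receives the letter $x$. The \emph{word} of a low vertex lists the letters of its neighbours in the order of its half-edges.

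Let $\Sigma=\NN_0\cup\{\infty\}$ be the one-point compactification of $\NN_0$. The disjoint union $\mathcal W=\bigsqcup_{k\le K}\Sigma^k$ is countable and compact. Let $\xi_n$ be the measure on $\mathcal W$ that places mass $1/n$ on the word of each low vertex. Measures of mass at most $1$ on $\mathcal W$ form a compact metrizable space in the weak topology. So, along a further subsequence, $\xi_n$ converges in distribution to a random measure $\xi$.

The number $r(\sigma)$ of zeros is a continuous function of the word $\sigma$. We may therefore take
\[
A=\int r\,d\xi,\qquad B=\int r(r-1)\,d\xi,
\]
and $\xi(\Sigma^k)=\lambda_k$ for $k\le K$. Call a word \emph{proper} if no letter of $\NN=\{1,2,\dots\}$ occurs twice in it. For each $x\in\NN$, the words that repeat $x$ form a clopen set of $\xi_n$-measure zero. Thus $\xi$ is almost surely carried by proper words.

\emph{Step 2: an exchange identity.} Let $\sigma',\tau'$ arise from $\sigma,\tau$ by exchanging the $i$-th letter of $\sigma$ with the $j$-th letter of $\tau$. We claim that, if all four words are proper, then almost surely
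\begin{equation}\label{eq:exchange}
\xi(\sigma)\xi(\tau)=\xi(\sigma')\xi(\tau').
\end{equation}
Let $\ell\in\NN$ exceed all finite letters of these words. Let $[\sigma]_\ell$ be the clopen set of words obtained from $\sigma$ by replacing each $\infty$ with any letter in $\{\ell+1,\ell+2,\dots,\infty\}$.

Consider the $n^2\xi_n([\sigma]_\ell)\xi_n([\tau]_\ell)$ ordered pairs $(u,v)$ of low vertices with words in $[\sigma]_\ell$ and $[\tau]_\ell$. Call such a pair \emph{good} if $u,v$ are distinct and non-adjacent, and the graph stays simple when we exchange the partners of the $i$-th half-edge of $u$ and the $j$-th half-edge of $v$. This exchange is its own inverse. It is a bijection from pairings with a marked good pair for $(\sigma,\tau)$ to pairings with a marked good pair for $(\sigma',\tau')$, and it changes at most two words.

Only $O(n)$ pairs are equal or adjacent. Any other pair that is not good has a common neighbour $x$ which the exchange joins twice to $u$ or to $v$. Since $\sigma'$ and $\tau'$ are proper, the letter of $x$ is not in $[\ell]$. So $x$ is low or $x>\ell$, and the number of such pairs is at most
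\[
K^2n+\sum_{x>\ell}d_x^2\le K^2n+\frac1\ell\Big(\sum_xd_x\Big)^2=\Big(\frac{\mu^2}{\ell}+o(1)\Big)n^2 .
\]
The same bound holds for $(\sigma',\tau')$.

Let $F$ be a continuous function on our space of measures, with $|F|\le1$. It is uniformly continuous, so an exchange alters $F(\xi_n)$ by $o(1)$. The bijection gives
\[
\Big|\EE\Big[F(\xi_n)\big(\xi_n([\sigma]_\ell)\xi_n([\tau]_\ell)-\xi_n([\sigma']_\ell)\xi_n([\tau']_\ell)\big)\Big]\Big|\le\frac{2\mu^2}{\ell}+o(1).
\]
Let $n\to\infty$ and then $\ell\to\infty$. As $[\sigma]_\ell$ decreases to $\{\sigma\}$, we obtain
\[
\EE\big[F(\xi)\big(\xi(\sigma)\xi(\tau)-\xi(\sigma')\xi(\tau')\big)\big]=0
\]
for every such $F$. This proves \eqref{eq:exchange}.

\emph{Step 3: solving the identities.} Fix an outcome of $\xi$ that is carried by proper words and satisfies all of the countably many identities \eqref{eq:exchange}. If $A=0$ then $B=0$, and $m=0$ works. So let $A>0$. Call $\sigma$ \emph{positive} if $\xi(\sigma)>0$. Some positive word contains $0$. Let $I$ be the set of letters in $\NN$ that occur in every positive word containing $0$, and now write $i=|I|$.

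Let $c\in\Sigma\setminus(I\cup\{0\})$. By the definition of $I$, there is a positive word $\sigma$ in which changing one $0$ into $c$ gives a proper word $\sigma'$. Put $a_c=\xi(\sigma')/\xi(\sigma)$. Let $\tau$ be any proper word containing $c$, and let $\tau^0$ result from changing one occurrence of $c$ into $0$. Then \eqref{eq:exchange} yields
\begin{equation}\label{eq:ratio}
\xi(\tau)=a_c\,\xi(\tau^0).
\end{equation}
Take for $\tau^0$ one fixed positive word containing $0$, and sum over the letters $c$ that do not occur in it. This shows that $\sum_ca_c<\infty$.

A positive word with a letter outside $I$ contains all of $I$. If that letter is $0$, this is the definition of $I$. Otherwise, change the letter into $0$, which keeps the word positive by \eqref{eq:ratio}. It follows that positive words of length $k\le i$ use only letters from $I$, and so have no zeros. It also follows that positive words of length $k>i$, being proper, contain each letter of $I$ exactly once.

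Let $i<k\le K$ with $\lambda_k>0$, and fix the positions of the letters of $I$. The other $k-i$ letters form a proper word over $\Sigma\setminus I$. By \eqref{eq:ratio}, the mass of the whole word is proportional to the product of the weights $a_c$ of those letters, where $a_0=1$. If each zero is also marked by a variable $y$, the sum of these products is
\[
(k-i)!\,[z^{k-i}]\;e^{(y+a_\infty)z}\prod_{c\in\NN\setminus I}(1+a_cz),
\]
whichever positions were fixed. Put
\[
\Psi(z)=z^ie^{(1+a_\infty)z}\prod_{c\in\NN\setminus I}(1+a_cz)=\sum_kf_kz^k .
\]
Under $\xi$ conditioned on $\Sigma^k$, the number of zeros thus has probability generating function $f_k^{-1}[z^k]\,e^{(y-1)z}\Psi(z)$. Its first two factorial moments are $f_{k-1}/f_k$ and $f_{k-2}/f_k$. They equal $m_k$ and $m_km_{k-1}$ for the sequence $m\in\MM$ of Lemma~\ref{lem:M}(1). Hence $A=\alpha_K(m)$ and $B=\beta_K(m)$.

Finally, the words containing a given $x\in\NN$ form a clopen set of $\xi_n$-measure at most $\Delta_n/n$. If $\Delta_n=o(n)$, then $I=\emptyset$ and $a_x=0$ for all $x\in\NN$, so $m_k=k/(1+a_\infty)$.
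\end{proof}

When $J_n=o(n)$ the limit is deterministic.

\begin{lemma}\label{lem:J}
If $J_n=o(n)$ and $\rho_K>0$, then $(A_n,B_n)$ converges in probability to a constant $(A,B)$ with
\[
A=\frac{\rho_K^2}{\mu},\qquad \frac BA=\frac1\mu\sum_{k\le K}k(k-1)\lambda_k .
\]
\end{lemma}

\begin{proof}
Up to $o(n)$, the numbers of oriented low--low, low--high and high--high edges are $nA_n$, $n(\rho_K-A_n)$ and $n(\mu-2\rho_K+A_n)$. Consider the switching that replaces an oriented low--low edge $uu'$ and an oriented high--high edge $xx'$ by the ordered pair of edges $ux,u'x'$. It, or its inverse, can fail only if the two chosen edges meet or are joined by an edge. The neighbours of any vertex have total degree at most $J_n$, so only $O(nJ_n)=o(n^2)$ pairs fail. A switching changes $A_n$ by $2/n$. Double counting gives, for every continuous $F$,
\[
\EE\Big[F(A_n)\big(A_n(\mu-2\rho_K+A_n)-(\rho_K-A_n)^2\big)\Big]\to0 .
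\]
The second factor equals $\mu A_n-\rho_K^2$. Taking $F(x)=\mu x-\rho_K^2$ shows that $A_n\to\rho_K^2/\mu$ in probability. Since $\Delta_n\le J_n$, Theorem~\ref{thm:structure} describes every subsequential limit by $m_k=\theta k$. Necessarily $\theta=\rho_K/\mu$, and this determines $B$.
\end{proof}

\begin{definition}\label{def:cyclic}
Let $\eta>0$. We call $\bd$ \emph{$\eta$-cyclic} if, for some $K$, every subsequential limit $(A,B)$ of $(A_n,B_n)$ has $A>0$ and $B\ge\eta A$ almost surely. A random sequence $X=(X_k)_{k\ge3}$ is an \emph{$\eta$-mixture} if there is a real random variable $V\ge\eta$ given which the $X_k$ are independent Poisson variables with means $V^k/(2k)$.
\end{definition}

\begin{corollary}\label{cor:cyclic}
The sequence $\bd$ is $\eta$-cyclic in each of the following cases:
\begin{enumerate}
\item[(1)] $\mu<2\rho$ and $0<\eta<\nu_*(D,\mu)$;
\item[(2)] $\mu<2\rho$, $\Delta_n=o(n)$ and $0<\eta<(2-\mu/\rho)\nu(D)$;
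\item[(3)] $J_n=o(n)$ and $0<\eta\mu<\EE[D(D-1)]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) follows from Theorem~\ref{thm:structure} and Lemma~\ref{lem:nustar}(3). In case (2) we have $A=\theta\rho_K\ge2\rho_K-\mu>0$ for large $K$. Then
\[
\frac BA\ge\Big(2-\frac{\mu}{\rho_K}\Big)\frac1{\rho_K}\sum_{k\le K}k(k-1)\lambda_k,
\]
and the right side tends to $(2-\mu/\rho)\nu(D)$ as $K\to\infty$. Case (3) follows from Lemma~\ref{lem:J} with $K$ large.
\end{proof}

Let $X_{n,k}$ be the number of $k$-cycles of $\GG_n$ all of whose vertices are low.

\begin{lemma}\label{lem:cycles}
Suppose that $(A_n,B_n)\to(A,B)$ in distribution along a subsequence, where $A>0$ and $B\ge\eta A$ almost surely and $\eta>0$. Then along this subsequence $(X_{n,k})_{k\ge3}$ converges in distribution to the $\eta$-mixture with $V=B/A$.
\end{lemma}

\begin{proof}
Given all edges that meet high vertices, the graph on the low vertices is uniform among the simple graphs with degrees $(r_v)$. Theorem~\ref{thm:BC}(2) applies to it uniformly on the event $\{A_n,B_n>\varepsilon\}$, with parameter $B_n/A_n$. Average over the conditioning, and let $n\to\infty$ and then $\varepsilon\to0$.
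\end{proof}

\subsection{Previous results}

The use of switchings for graphs with given degrees goes back to McKay \cite{McKay}. Gao and Ohapkin \cite{GO} estimate edge probabilities when $J_n$ is negligible compared with the degree sum, and Lemma~\ref{lem:J} is in the spirit of their estimates. They also use a condition similar to $\mu<2\rho$ in their study of connectivity. The functions $\Psi$ belong to the classical Laguerre--P\'olya class, and the product weights in \eqref{eq:S} are those suggested by the $\beta$-model \cite{CDS}. We are not aware of an earlier version of Theorem~\ref{thm:structure}, which allows any number of vertices of linear degree.

\section{First part of Theorem~\ref{thm:shape}: A finite union of intervals}\label{sec:intervals}

The estimates \eqref{eq:two} and \eqref{eq:one} below are those of \cite{LP}, adapted to a random parameter.

\begin{lemma}\label{lem:mixture}
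For each $\eta\in(0,1)$ there is $\delta(\eta)>0$ such that every $\eta$-mixture $X$ has $T_X(x)\ge x$ for $0<x\le\delta(\eta)$. If $\eta\ge3/4$, then also $[0,1-Q(\eta)]\subseteq\Rg(X)$.
\end{lemma}

\begin{proof}
Given a value $V\ge1$, the sequence $X$ has no atoms, because $X_3+\dots+X_j$ is Poisson with a mean that diverges as $j\to\infty$. Given a value $V<1$, it is almost surely finitely supported. Put $w_s=\EE[Q(V)V^s]$. If $w_0=0$, then $X$ has no atoms and there is nothing to prove. Otherwise the atoms are the finitely supported sequences $\bm a=(a_k)_{k\ge3}$, and
\[
\Pr(X=\bm a)=\frac{w_{|\bm a|}}{\prod_k(2k)^{a_k}a_k!},\qquad\text{where } |\bm a|=\sum_kka_k .
\]
We have $\eta w_s\le w_{s+1}\le w_s$, so $u_s=w_s/(2s)$ decreases strictly to $0$. An atom $\bm a\ne0$ has mass at most $u_{|\bm a|}$, since $\prod_k(2k)^{a_k}\ge2|\bm a|$.

Choose $s_0$ with $\sum_{\ell=3}^{s_0-2}1/\ell\ge4/\eta$. For $0<x\le u_{s_0}$, take $s\ge s_0$ with $u_{s+1}<x\le u_s$. The atoms that consist of two cycles of total length $s+1$ have mass less than $x$. Hence
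\begin{equation}\label{eq:two}
T_X(x)\ge\frac{w_{s+1}}8\sum_{\ell=3}^{s-2}\frac1{\ell(s+1-\ell)}\ge\frac{\eta w_s}{8s}\cdot\frac4\eta=u_s\ge x .
\end{equation}
Let $C$ be the number of sequences with $|\bm a|\le s_0$, and put $\delta(\eta)=\eta^{s_0}/(4Cs_0)$. If $w_0\ge1/(2C)$, then $u_{s_0}\ge\delta(\eta)$ and \eqref{eq:two} suffices. If $w_0<1/(2C)$ and $x>u_{s_0}$, the atoms of mass at least $x$ have total mass at most $Cw_0<1/2$, so $T_X(x)\ge1/2\ge\delta(\eta)$. This proves the first claim.

Now let $\eta\ge3/4$. For $s\ge3$ we have $u_{s+1}/u_s\ge\eta s/(s+1)\ge9/16$. If $u_{s+1}<x\le u_s$, the atoms that consist of one cycle give
\begin{equation}\label{eq:one}
T_X(x)\ge\sum_{j>s}u_j\ge\frac97u_s\ge x .
\end{equation}
Apply Lemma~\ref{lem:kakeya}(2) with $\delta=u_3$. Only the atom $\bm a=0$ has mass greater than $u_3$, and its mass is $w_0\le Q(\eta)$.
\end{proof}

\begin{lemma}\label{lem:main}
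Let $\bd$ be $\eta$-cyclic, with $\eta\in(0,1)$. Then $\Lbar$ is a finite union of closed intervals of length at least $\delta(\eta)$. If $\eta\ge3/4$, it contains $[0,1-Q(\eta)]$.
\end{lemma}

\begin{proof}
Take $K$ as in Definition~\ref{def:cyclic}. Let $x\in L(\bd)$, and choose a subsequence along which the probability of some sentence tends to $x$. Refine it so that the probabilities of all sentences converge and $(A_n,B_n)$ converges in distribution. Lemma~\ref{lem:range} gives $Y$ with $x\in\Rg(Y)\subseteq\Lbar$.

Each event $\{X_{n,k}=j\}$ is expressed by a sentence $\chi_{k,j}$. By Lemma~\ref{lem:cycles}, almost surely there is, for each $k$, exactly one $j=X_k$ for which the coordinate of $Y$ at $\chi_{k,j}$ is $1$. The resulting function $X$ of $Y$ is an $\eta$-mixture. By Lemmas~\ref{lem:kakeya} and~\ref{lem:mixture}, $x$ lies in a closed interval of length $\delta(\eta)$ contained in $\Rg(Y)$.

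Taking limits of such intervals, we see that every point of $\Lbar$ lies in an interval of length $\delta(\eta)$ contained in $\Lbar$. So all components of $\Lbar$ have at least this length, and there are finitely many. The last claim follows from $\Rg(X)\subseteq\Rg(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(1)]
By Lemma~\ref{lem:nustar}(1), $\eta=\frac12\min\{1,\nu_*(D,\mu)\}$ is positive. Apply Corollary~\ref{cor:cyclic}(1) and Lemma~\ref{lem:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}: Phase transition at $\nu_0$}\label{sec:transition}

We first show that the sequences \eqref{eq:m} are realized by degree sequences whose limit theory can be described.

\begin{lemma}\label{lem:hubs}
Let $D$ be bounded, with $\rho>0$. Let $m$ come from a list $a_1,\dots,a_N$ with $N\ge3$, and suppose that $\nu'=\beta_\infty(m)/\alpha_\infty(m)<1$. Then there is $\bd$ with profile $(D,2\rho-\alpha_\infty(m))$ that obeys the convergence law and satisfies
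\[
L(\bd)\subseteq[0,1-Q(\nu')]\cup[Q(\nu'),1].
\]
Moreover $\GG_n$ a.a.s.\ contains a triangle, and $\limsup_n\Delta_n/n\le\rho/N$ if the $a_j$ are all equal.
\end{lemma}

\begin{proof}
\emph{The degrees.} Call the vertices in $[N]$ \emph{hubs} and the others \emph{ordinary}. Give the ordinary vertices degrees $d_v$ in the support of $D$, with empirical law tending to $D$. Let $K$ be the maximum of this support.

In an auxiliary experiment, choose independent sets $S_v\subseteq[N]$ with laws $\pi_{d_v}$ from \eqref{eq:S}. Put $r_v=d_v-|S_v|$ and $Z_j=|\{v:j\in S_v\}|$. Let $\mathcal E$ be the event that, for all $k$ and $S$, the number of $v$ with $(d_v,S_v)=(k,S)$ is within $n^{2/3}$ of its mean. By Hoeffding's inequality $\mathcal E$ fails with probability $\exp(-\Omega(n^{1/3}))$.

The sum $M=\sum_vr_v$ is even with probability $1/2+o(1)$, since linearly many of its independent terms take both parities with probability bounded away from $0$. The vector $Z=(Z_j)$ determines $M$ and takes at most $n^N$ values. So there is a value $y$ for which $M$ is even and $\Pr(Z=y)\ge n^{-N}/4$. Consequently
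\begin{equation}\label{eq:typical}
\Pr(\mathcal E\mid Z=y)\to1 .
\end{equation}
In particular $y_j=\EE[Z_j]+o(n)=\Theta(n)$, and $M=(\alpha_\infty(m)+o(1))n$ by \eqref{eq:moments}.

Give hub $j$ the degree $y_j+N-1$. The sequence is feasible. To realize it, take an outcome with $Z=y$, make the hubs a clique, join each $v$ to $S_v$, and complete the graph using Theorem~\ref{thm:BC}(1). Since $\sum_jy_j=(\rho-\alpha_\infty(m)+o(1))n$, the profile and the bound on $\Delta_n$ are as stated.

\emph{The hubs form a clique.} Suppose that hubs $i,j$ are not adjacent. There are at least $y_i(y_j-K-1)=\Omega(n^2)$ ways to choose distinct non-adjacent ordinary vertices $u,v$ such that $iu$ and $jv$ are edges. Replace these edges by $ij$ and $uv$. Each resulting graph arises at most $Kn$ times, since the oriented edge $uv$ determines the original graph. So $ij$ is absent with probability $O(1/n)$. From now on we condition on the hubs forming a clique.

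\emph{The ordinary vertices.} Now let $S_v$ be the set of hubs adjacent to $v$ in $\GG_n$. The probability of an assignment $(S_v)$ with $Z=y$ is proportional to the number of graphs with degrees $(r_v)$. As $M$ is fixed, Theorem~\ref{thm:BC}(1) shows that this is proportional to $\prod_v1/r_v!$, up to a factor between two positive constants. In the auxiliary experiment conditioned on $Z=y$, the probability is exactly proportional to $\prod_v1/r_v!$. By \eqref{eq:typical}, $\mathcal E$ holds a.a.s.\ in $\GG_n$ too.

Condition on any assignment in $\mathcal E$, and regard $S_v$ as the colour of $v$. The empirical law of $(r_v,S_v)$ tends to a fixed law $\pi$, whose support contains every pair that can occur. Its first marginal $R$ has $\nu(R)=\nu'$, by \eqref{eq:moments}. The graph on the ordinary vertices is uniform with degrees $(r_v)$, so its law is invariant under permutations that preserve these degrees. Up to isomorphism, we may therefore sample it first and then shuffle the colours uniformly within each degree class.

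By Theorem~\ref{thm:fragment}, the coloured union $F_n$ of the components with cycles converges in distribution to a finite coloured graph. Its law depends only on $\pi$, and it is empty with probability $Q(\nu')$. Every other component is a coloured tree whose (degree, colour) pairs lie in the support of $\pi$. Each fixed tree of this kind a.a.s.\ occurs $\Omega(n)$ times. These trees fall into finitely many $q$-equivalence classes, so a.a.s.\ each of the classes contains at least $q$ components.

By Lemma~\ref{lem:EF}, the truth value of a sentence is a.a.s.\ a fixed function of $F_n$. Hence its probability converges. The limit is at least $Q(\nu')$ or at most $1-Q(\nu')$, according to the value of this function on the empty graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Write $\bar\nu=\nu_*(D,\mu)$ in part (1), and $\bar\nu=(2-\mu/\rho)\nu(D)$ in part (2).

Suppose that $\bar\nu\ge\nu_0$. By Corollary~\ref{cor:cyclic} and Lemma~\ref{lem:main}, $\Lbar$ contains $[0,1-Q(\eta)]$ for all $\eta\in[3/4,\nu_0)$. Being closed, it contains $[0,1/2]$. By negating sentences we get $\Lbar=[0,1]$.

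Suppose that $\bar\nu<\nu_0$. In part (1) let $m$ be a minimizer in \eqref{eq:nustar}, and in part (2) let $m_k=(2-\mu/\rho)k$. In both cases $\alpha_\infty(m)=2\rho-\mu$ and $\beta_\infty(m)=\bar\nu\,\alpha_\infty(m)$.

For large $t$, let $D^t$ be $D$ conditioned on $D\le t$. Choose a list with at least three entries whose sequence $m^t$ satisfies $|m_k^t-m_k|\le t^{-2}$ for $k\le t$. This is possible by the definition of $\MM$, after appending very small entries if necessary. In part (2), write $2-\mu/\rho=1/(1+\gamma)$ and take $N\ge t$ entries equal to $(\gamma+1/N)/N$, with $N$ sufficiently large.

Apply Lemma~\ref{lem:hubs} to $D^t$ and $m^t$. As $t\to\infty$, the limiting average degrees tend to $\mu$ and the parameters $\nu'$ tend to $\bar\nu$. Lemma~\ref{lem:diag} gives $\bd$ with profile $(D,\mu)$ that obeys the convergence law, and has $\Delta_n=o(n)$ in part (2). It has no limit probability in the interval $(1-Q(\bar\nu),Q(\bar\nu))$, which is non-empty because $Q(\bar\nu)>1/2$.
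\end{proof}

\section{Second and third parts of Theorem~\ref{thm:shape}: Beyond intervals}\label{sec:cantor}

We use composition with a split graph, an operation studied by Tyshkevich \cite{Tysh}. For any partition $U\cup W\cup C$ of the vertices of a simple graph,
\begin{equation}\label{eq:split}
\begin{aligned}
\sum_{v\in U}d_v-\sum_{v\in W}d_v&=2e(U)+e(U,C)-2e(W)-e(W,C)\\
&\le|U|(|U|-1)+|U||C| .
\end{aligned}
\end{equation}
Equality holds exactly when $U$ is a clique completely joined to $C$, and all neighbours of $W$ lie in $U$. Thus this structure is forced by the degrees.

\begin{lemma}\label{lem:embed}
Fix $N\ge0$ and $\mathcal K\subseteq\{0,\dots,N\}$. Let $[n]=U\cup W\cup C$ be a partition with $|U|=N$. Let $(k_v)_{v\in W}$ take values in $\mathcal K$, each of them $\Omega(n)$ times, and let $(h_v)_{v\in C}$ be feasible. Then there is a feasible $\bd_n$, with $d_v=k_v$ on $W$ and $d_v=h_v+N$ on $C$, such that:
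\begin{enumerate}
\item[(1)] equality holds in \eqref{eq:split}, and $\GG_n[C]$ is uniform with degrees $(h_v)$;
\item[(2)] a.a.s.\ every $S\subseteq U$ with $|S|\in\mathcal K$ is the neighbourhood of at least $\sqrt n$ vertices of $W$.
\end{enumerate}
Its degree sum is $2\sum_Wk_v+\sum_Ch_v+2N|C|+N(N-1)$.
\end{lemma}

\begin{proof}
For $v\in W$, choose independent uniform subsets $S_v\subseteq U$ of size $k_v$. Let $y=(y_j)_{j\in U}$ be a most likely value of $(|\{v:j\in S_v\}|)_{j\in U}$. Its probability is at least $(n+1)^{-N}$. Give $j\in U$ the degree $y_j+N-1+|C|$.

Equality holds in \eqref{eq:split}. So a realization amounts to a graph on $C$ with degrees $(h_v)$ together with a bipartite graph between $U$ and $W$ with degrees $(y_j)$ and $(k_v)$. In $\GG_n$ these two graphs are uniform and independent, and the second is distributed as $(S_v)$ conditioned on the value $y$. Before conditioning, (2) fails with probability $e^{-\Omega(n)}$. It therefore holds a.a.s.\ after conditioning.
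\end{proof}

\begin{lemma}\label{lem:identify}
In the setting of Lemma~\ref{lem:diag}, let $\bp$ be a probability vector and let $\psi_k$ be sentences. Suppose that for each $t$ there are disjoint events $E_{t,k}$ for the random graphs with degrees $\bd^t$, finitely many of them non-empty, such that:
\begin{enumerate}
\item[(1)] $p_{t,k}=\lim_n\Pr(E_{t,k})$ exists, and $p_{t,k}\to p_k$ as $t\to\infty$;
\item[(2)] for large $n$, each sentence has a constant truth value on $E_{t,k}$, which does not depend on $n$;
\item[(3)] for large $n$, the sentence $\psi_j$ holds on $E_{t,k}$ exactly when $j=k$.
\end{enumerate}
Then the sequence $\bd$ from Lemma~\ref{lem:diag} has $\Lbar=\Sums(\bp)$.
\end{lemma}

\begin{proof}
Since $\sum_kp_{t,k}\le1=\sum_kp_k$, we have $\varepsilon_t=\sum_k|p_{t,k}-p_k|\to0$. By (2), each $p_t(\varphi)$ is within $2\varepsilon_t$ of the closed set $\Sums(\bp)$. Hence $\Lbar\subseteq\Sums(\bp)$. By (3), for finite $I$ the sentence $\bigvee_{k\in I}\psi_k$ has limit probability $\sum_{k\in I}p_k$. These sums are dense in $\Sums(\bp)$.
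\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(3)]
Fix a large $t$. Let $D^t$ equal $1$ with probability $1/t$, and $\min\{D,t\}$ otherwise. Then $D^t\to D$ and $\EE[D^t]\to\rho$. As $\mu\ge2\rho$, we can choose $c_t\in(0,\infty)$ with $2\EE[D^t]+c_t\to\mu$. Put $n_k=\lfloor tp_k/k\rfloor$ and $s=\sum_kkn_k$. Then $kn_k/t\to p_k$, and $s/t\to1$ by dominated convergence.

We define $(h_v)_{v\in C}$ as the degree sequence of a split graph. Its independent set has one vertex $u$ of degree $2$ and $t^2+s-2$ vertices of degree $1$. Write $b_x$ for the number of neighbours that a clique vertex $x$ has in the independent set. The clique consists of
\begin{itemize}
\item one vertex $w$ with $b_w=t^2$;
\item $n_k$ vertices with $b_x=k$, for each $k\ge1$;
\item $\lfloor\sqrt{c_tn}\rfloor$ \emph{padding} vertices with $b_x=0$.
\end{itemize}
By \eqref{eq:split}, with empty third part, all realizations have this same clique and independent set. The number of realizations in which $u$ has neighbours $x$ and $x'$ is the multinomial coefficient
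\[
\frac{(t^2+s-2)!}{\prod_zb_z!}\,b_xb_{x'} .
\]
So the neighbours of $u$ are $w$ and a second vertex with $b_x=k$ with probability
\[
p_{t,k}=\frac{t^2kn_k}{t^2s+O(s^2)} .
\]
This does not depend on $n$, and it tends to $p_k$ as $t\to\infty$.

Apply Lemma~\ref{lem:embed} with $N=t+1$, with $\mathcal K$ the support of $D^t$, and with $(k_v)$ having empirical law tending to $D^t$. As $|C|=O(\sqrt n)$, the resulting $\bd^t$ has profile $(D^t,2\EE[D^t]+c_t)$.

Assume the event in Lemma~\ref{lem:embed}(2). Let $U'$ be the union of $U$ and the non-padding vertices of $C$, a set whose size does not depend on $n$. The components of $\GG_n-U'$ are a monochromatic clique of growing order, and single vertices in a fixed set of colours, each colour occurring at least $\sqrt n$ times. By Lemma~\ref{lem:EF}, for large $n$ each sentence is decided by $\GG_n[U']$. The law of this graph does not depend on $n$, so $\bd^t$ obeys the convergence law.

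Let $E_{t,k}$ be the intersection of the event in Lemma~\ref{lem:embed}(2) with the event of probability $p_{t,k}$ above. It determines $\GG_n[U']$ up to a permutation that preserves the colours of all other vertices. So conditions (1) and (2) of Lemma~\ref{lem:identify} hold.

It remains to find $\psi_k$. Every non-isolated vertex has a neighbour in $U$, and every vertex of $U$ has a neighbour of degree $1$, since $1\in\mathcal K$. So $U$ is the set of vertices that have a neighbour of degree $1$. Since degrees in $W$ are less than $N$, the set $C$ consists of the vertices adjacent to all of $U$. In $\GG_n[C]$, the vertex $u$ is the only one of degree $2$. None of these definitions involves $t$. Let $\psi_k$ say that, in $\GG_n[C]$, both neighbours of $u$ are adjacent to at least $k-1$ vertices of degree $1$, and one of them to exactly $k-1$. As $n_k>0$ implies $k\le t<t^2$, condition (3) holds. Lemma~\ref{lem:identify} completes the proof.
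\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(2)]
Let $p_k=e^{-1}/k!$ for $k\ge0$. The compact set $\Sums(\bp)$ has no isolated points, because infinitely many terms are positive. For each $k$ it is covered by $2^k$ intervals of length $O(1/k!)$, so it has measure zero. It is therefore a Cantor set, and we show that it occurs.

If $\mu\ge2\rho$, this follows from part (3). Otherwise $D$ has a largest value $K\ge1$, and $c=\mu-2\rho+\lambda_K$ lies in $[0,\lambda_K)$. Choose $c_t\in(0,\lambda_K)$ tending to $c$, and fix $t\ge3$.

We apply Lemma~\ref{lem:embed} with $N=K-1$. The set $W$ has $\lfloor\lambda_kn\rfloor$ vertices of degree $k$ for each $k<K$. The set $C$ consists of
\begin{itemize}
\item a vertex $w$ with $h_w=c_tn+O(1)$;
\item a set $P$ of $t$ vertices with $h_x=\lfloor\sqrt{2(\lambda_K-c_t)n}/t\rfloor$;
\item the remaining $\ell=\lambda_Kn+O(1)$ vertices, called \emph{leaves}, with $h_v=1$.
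\end{itemize}
Choose $h_w$ so that $\Lambda=\ell-\sum_{x\in P\cup\{w\}}h_x=(\lambda_K-c_t+o(1))n$ is even. For a graph $F$ on $P\cup\{w\}$ with $e$ edges, the number of realizations of $(h_v)$ that induce $F$ is
\[
\frac{\ell!\,(\Lambda+2e-1)!!}{(\Lambda+2e)!\,\prod_{x\in P\cup\{w\}}(h_x-\deg_Fx)!}.
\]
Indeed, we choose the leaves adjacent to each $x$ and match the rest. In particular $(h_v)$ is feasible. The resulting $\bd^t$ has profile $(D,2\rho-\lambda_K+c_t)$.

The ratio of the displayed number to its value for the edgeless graph is
\[
(1+o(1))\prod_{xx'\in E(F)}\frac{h_xh_{x'}}\Lambda .
\]
The factor for an edge at $w$ tends to infinity, and the factor for an edge inside $P$ tends to $2/t^2$. So a.a.s.\ $w$ is adjacent to all of $P$, and $\GG_n[P]$ converges in law to the binomial random graph on $t$ vertices with edge probability $2/(t^2+2)$.

Assume that $w$ is adjacent to all of $P$ and that the event in Lemma~\ref{lem:embed}(2) holds. Removing $U\cup P\cup\{w\}$ leaves single vertices and single edges. Their coloured types form a fixed set, and the number of components of each type tends to infinity. By Lemma~\ref{lem:EF}, for large $n$ each sentence is decided by the isomorphism type of $\GG_n[P]$. So $\bd^t$ obeys the convergence law.

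Let $E_{t,k}$ be the event that, in addition, $\GG_n[P]$ has exactly $k$ edges and they are pairwise disjoint. As $t\to\infty$, the number of edges of the binomial graph tends to a Poisson variable of mean $1$, and two edges meet with probability $O(1/t)$. Hence $p_{t,k}\to p_k$.

On $E_{t,k}$ the vertices of degree greater than $K$ are those of $U\cup P\cup\{w\}$. Among them, $P$ consists of those that are non-adjacent to some other vertex of this set. So ``$\GG_n[P]$ has exactly $k$ edges'' is expressed by a sentence $\psi_k$ that does not depend on $t$. Lemma~\ref{lem:identify} completes the proof.
\end{proof}

\section{Remarks about the convergence law}

The convergence law was not needed for our positive results. When $J_n=o(n)$, it does hold for the sentences that we use.

\begin{proof}[Proof of Theorem~\ref{thm:true}]
The first claim follows from Corollary~\ref{cor:cyclic}(3) and Lemma~\ref{lem:main}. Suppose that $\EE[D(D-1)]\ge\nu_0\mu$, and let $\eta\in[3/4,\nu_0)$. By Lemmas~\ref{lem:J} and~\ref{lem:cycles}, for large $K$ the vector $(X_{n,k})_{k\ge3}$ converges along the whole sequence to an $\eta$-mixture $X$. So every Boolean combination of the sentences $\chi_{k,j}$ has a limit probability. These limits are dense in $\Rg(X)$, which contains $[0,1-Q(\eta)]$ by Lemma~\ref{lem:mixture}. Let $\eta\to\nu_0$ and take negations.
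\end{proof}

The proofs of Theorem~\ref{thm:shape}(1), of the ``if'' parts of Theorem~\ref{thm:threshold}, and of Theorem~\ref{thm:true} use only three facts about the language. It is countable, it is closed under Boolean operations, and it contains the sentences $\chi_{k,j}$. These results therefore hold for monadic second order logic, and for every other countable Boolean algebra of graph properties that contains {\sc FO}.

Theorems~\ref{thm:shape} and~\ref{thm:threshold} classify profiles, not individual sequences. Below the threshold the profile need not determine whether there is a gap. For example, let $\mu=\rho>0$ and $\nu(D)<\nu_0$, so that some sequence has a gap. Start instead from $D$ conditioned on $D\le t$, and give degree $t$ to a proportion $\rho/t^2$ of the vertices. If $t=t(n)$ grows slowly enough, the profile is still $(D,\rho)$. By Theorem~\ref{thm:BC}(2), the cycle counts tend to independent Poisson variables with means $(\nu(D)+1)^k/(2k)$. Their joint law has no atoms, so $\Lbar=[0,1]$.

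We have not characterized the sequences that obey the convergence law. We also leave open whether the constant in Theorem~\ref{thm:true} is optimal for $\mu>\rho$ (it is for $\mu=\rho$, by Theorem~\ref{thm:threshold}), and exactly which sets occur when $D$ is bounded and $2\rho-\lmax\le\mu<2\rho$.

\appendix
\section{Proof of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
(1) Take the list formed by $i$ copies of $t$, by $t$ copies of $\gamma/t$ and by $a_1,\dots,a_t$, with zeros omitted. Its series \eqref{eq:m} is $(1+tz)^iG_t(z)=\sum_kf_k^tz^k$, where $G_t$ tends coefficientwise to $e^{(1+\gamma)z}\prod_j(1+a_jz)$ as $t\to\infty$. Hence $t^{-i}f_k^t\to f_k>0$ for $k\ge i$, while $f_k^t\sim\binom ikt^k$ for $k\le i$. The ratios $f^t_{k-1}/f^t_k$ therefore tend to $m_k$.

(2) Since $\MM$ is closed, we may assume that $\theta>0$ and that $m$ comes from a finite list. Replacing $z$ by $z/\theta$ in \eqref{eq:m} multiplies each $m_k$ by $\theta$. The new series has the form in (1), with $i=0$ and $\gamma=1/\theta-1$.

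(3) Again we may assume that $m$ comes from a finite list. By \eqref{eq:moments}, the variance of $r$ is $m_k(m_{k-1}+1-m_k)$. It is non-negative and $m_k>0$, so $m_k\le m_{k-1}+1$. Next apply Newton's inequalities to the real-rooted polynomials $(1+z/t)^t\prod_j(1+a_jz)$, and let $t\to\infty$. This gives $kf_k^2\ge(k+1)f_{k-1}f_{k+1}$, that is, $m_{k+1}/(k+1)\ge m_k/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nustar}]
Note that $0<\rho<\infty$, and put $b=2\rho-\mu\in(0,\rho]$. The empty list gives $m_k=k$. By Lemma~\ref{lem:M}(2), the sequence $(bk/\rho)_k$ lies in $\MM$, and it satisfies the constraint $\alpha_\infty(m)=b$. On the compact set $\MM$, the function $\alpha_\infty$ is continuous by dominated convergence, and $\beta_\infty$ is lower semicontinuous by Fatou's lemma. So there is a minimizer $m$. Let $k_0$ be the least index with $m_{k_0}>0$. Lemma~\ref{lem:M}(3) gives
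\begin{equation}\label{eq:linear}
m_k\ge km_{k_0}/k_0\quad(k\ge k_0),\qquad m_{k_0}\le1 .
\end{equation}

(1) If $\beta_\infty(m)=0$, then \eqref{eq:linear} forces $\lambda_k=0$ for $k>k_0$. So $0<b=\lambda_{k_0}m_{k_0}\le\lambda_{k_0}=\lmax$, that is, $\mu\ge2\rho-\lmax$.

(2) If $\EE[D^2]=\infty$, then $\beta_\infty(m)=\infty$ by \eqref{eq:linear}. If $\mu=\rho$, the constraint forces $m_k=k$ whenever $\lambda_k>0$. For such $k\ge1$, Lemma~\ref{lem:M}(3) gives $m_{k-1}=k-1$. Hence $\nu_*=\nu(D)$.

(3) Suppose that the claim fails. Then for every large $K$ there is $m^K\in\MM$ with $\alpha_K(m^K)\ge2\rho_K-\mu$ and $\beta_K(m^K)<\eta\,\alpha_K(m^K)$. Let $m'$ be a subsequential limit of the $m^K$. Dominated convergence and Fatou's lemma give $\alpha_\infty(m')\ge b$ and $\beta_\infty(m')\le\eta\,\alpha_\infty(m')$. With $\theta=b/\alpha_\infty(m')\le1$, the sequence $\theta m'\in\MM$ satisfies the constraint. So $b\nu_*\le\theta^2\beta_\infty(m')\le\theta\eta b$, which contradicts $\eta<\nu_*$.
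\end{proof}

\begin{proof}[Computations for Remark~\ref{rem:examples}]
Let $D$ be Poisson with mean $c$, and put $\theta_k=m_k/k$. As $\theta_k$ is non-decreasing,
\[
\beta_\infty(m)=c^2\,\EE[\theta_{D+2}\theta_{D+1}]\ge\big(c\,\EE[\theta_{D+1}]\big)^2=\alpha_\infty(m)^2,
\]
with equality for constant $\theta_k$. Hence $\nu_*=2c-\mu$.

Let $D=3$ and $b=6-\mu$, so that $\nu_*$ is the least value of $m_2$ subject to $m_3=b$. From $\EE[(r-1)(r-2)]\ge0$ and \eqref{eq:moments} we get $m_3m_2\ge2(m_3-1)$ on $\MM$. So $\nu_*\ge2(b-1)/b$. For $1<b\le2$ equality is attained by a series $ze^z(1+az)$ with $a\ge0$. For $b\le1$, a multiple of the sequence of $z^2e^z$ gives $\nu_*=0$. Thus $\nu_*\ge\nu_0$ exactly when $b\ge2/(2-\nu_0)$.
\end{proof}

\end{document}
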